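\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}

\title{Wave operators and Levinson's theorem under optimal decay}
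\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the wave operators of $-\Delta+V$ on $\R^n$ modulo compact operators, in every dimension and with no hypothesis at zero energy. The potential may be any bounded function which is $o(|x|^{-2})$ or, for $n\geq3$, any element of $L^{n/2}$. The formula fails for inverse-square tails. We deduce Levinson's theorem, as an index pairing, for all these potentials with finitely many bound states.
\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Lev} recovers the number $N$ of bound states of $H=-\Delta+V$ from scattering data. Kellendonk and Richard \cite{KR06,KR08,KR12} recognised it as an index theorem for the wave operator $W_-$. Alexander and Rennie \cite{AR} then wrote it as a pairing $\langle[S],[D_+]\rangle=N$ between the scattering operator $S$ and the generator $D_+$ of dilations on the half-line. Their analytic input is the formula
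\begin{equation}\label{eq:old}
W_-=\Id+\vp(D_n)(S-\Id)+K,\qquad \vp(x)=\tfrac12\big(1+\tanh(\pi x)-i\cosh(\pi x)^{-1}\big),
\end{equation}
where $D_n$ generates dilations on $\R^n$ and $K$ is compact. In this paper we find how much decay such a formula needs, and what replaces it for arbitrary behaviour at zero energy.

Formula \eqref{eq:old} has been proved for $|V(x)|\leq C(1+|x|)^{-\rho}$ with $\rho>11$ if $n=2$ \cite{RTZ,AR}, $\rho>5$ if $n=3$ \cite{RT}, $\rho>12$ if $n=4$, and $\rho>\frac{3n+4}{2}$ if $n\geq5$ \cite[Theorem 3.1]{AR}. These results exclude $p$-resonances for $n=2$ and resonances for $n=4$. The excluded cases were treated in \cite{ANRR,AR4} under the same decay, and produce an additional non-compact term. On the line there is a variant of \eqref{eq:old} for $\rho>\frac52$ \cite{KR08}. Inoue \cite{Ino} reached $\rho>2$ on the half-line, and the question of weakening the decay in dimension two is raised in \cite{RTZ}. For rapidly decaying potentials, index pairings in the presence of resonances appear in \cite{Ale} and spectral flow formulations in \cite{ARsf,ACLR}. A Levinson theorem for potentials with an inverse-square leading term is proved in \cite{JNW}.

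Our class of potentials (Assumption \ref{ass}) contains every bounded $V=o(|x|^{-2})$ for $n\geq1$, and all of $L^{n/2}(\R^n)$ for $n\geq3$. For this class we prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:new}
W_-=\Omega\,\big(\Id+\vp_n(D_n)(S-\Id)\big)+K .
\end{equation}
Here $\vp_n$ is explicit and equals $\vp$ for $n\geq3$. The operator $\Omega$ is built explicitly from the zero-energy solutions. It is unitary modulo compacts, and its index is the number $r$ of resonances which only just fail to be square integrable. If $r=0$, which is automatic for $n\neq2,4$, then $\Omega$ can be omitted. Formula \eqref{eq:new} holds even if $N=\infty$, which can happen when $n=2$.

In particular, for $n\geq2$ and any $\rho>2$, formula \eqref{eq:old} holds if and only if $r=0$ (Corollary \ref{cor:old}). The decay cannot be weakened to $O(|x|^{-2})$: for $n\geq2$, no formula of the shape \eqref{eq:new} holds for a tail $c|x|^{-2}$, however small $c\neq0$ is (Proposition \ref{prop:sharp}). Finally, Theorem \ref{thm:lev} gives
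\[
\langle[\Sigma^*S],[D_+]\rangle=N+r
\]
whenever $N<\infty$. The explicit correction $\Sigma$ is trivial except in dimension one and in the resonant case of dimension three.

The earlier proofs for $n\geq2$ rely on expansions of the resolvent at zero energy, which are not available for our potentials. Instead we rescale the generalised eigenfunctions, and show by compactness that they behave like those of a point interaction. Rescaling to point interactions is an idea of \cite{AGH}, and the weighted estimates we use are of the type developed in \cite{LM}. The operator $\Omega$ has the form of a Gel'fand--Levitan transformation operator \cite{GL}, and plays the role of the resonant term of \cite{ANRR,AR4}. Away from zero energy we follow \cite{RT,AR}.

Section \ref{sec:prelim} collects the scattering theory we need, studies the zero-energy solutions and constructs $\Omega$. Section \ref{sec:wave} proves \eqref{eq:new} and its optimality. Section \ref{sec:lev} determines the scattering matrix at low energy and computes the pairing.

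\section{Preliminaries on scattering theory}\label{sec:prelim}

\subsection{Standing assumptions and notation}

Let $H_0=-\Delta$ on $L^2(\R^n)$. Except in Proposition \ref{prop:sharp}, we assume the following.

\begin{ass}\label{ass}
The potential $V$ is real and belongs to $L^p(\R^n)$, where $p=1$ if $n=1$, $1<p\leq\frac32$ if $n=2$, and $\frac n2\leq p\leq\frac{n+1}2$ if $n\geq3$. Moreover
\[
\eps(R):=R^{2-n/p}\|V\|_{L^p(|x|>R)}\longrightarrow0\qquad\text{as }R\to\infty .
\]
\end{ass}

For $p=\frac n2$ the last condition is automatic. A bounded $V=o(|x|^{-2})$ satisfies the assumption with $p=\frac{n+1}2$. For $n=1$ it holds whenever $(1+|x|)V\in L^1$.

Put $q=\frac{2p}{p-1}$, with conjugate exponent $q'$, and $\gamma=\frac12-\frac n{4p}\in[0,\frac14]$. Then $H^1\subset L^q$, and $V$ maps $L^q$ to $L^{q'}\subset H^{-1}$. We define $H=H_0+V$ as a form sum, and use the same letter for the differential expression on $H^1_{loc}$. Write $V=vUv$ with $v=|V|^{1/2}$ and $U(x)=\pm1$.

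Inner products are antilinear in the first argument, and $A\sim B$ means that $A-B$ is compact. We write $B_\rho$ for the ball $\{|x|<\rho\}$ and $\|\cdot\|_{B_\rho}$ for the norm of $L^2(B_\rho)$. We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{B_1}$.

Let $\cP=L^2(\Sf^{n-1})$, so that $\cP=\C^2$ if $n=1$. With $\hat f$ the unitary Fourier transform, set
\[
[\Gamma_0(\lambda)f](\omega)=2^{-1/2}\lambda^{(n-2)/4}\hat f(\lambda^{1/2}\omega).
\]
We identify $L^2(\R^n)$ with $L^2(\R^+,\cP)$ by $f\mapsto\Gamma_0(\cdot)f$. Then $H_0$ is multiplication by $\lambda$, and the generator $D_n=\frac1i(x\cdot\nabla+\frac n2)$ becomes $-2D_+$, where $D_+=\frac1i(\lambda\partial_\lambda+\frac12)$. Let $R_0(z)=(H_0-z)^{-1}$.

The next statement is known. Part 1 consists of the Kenig--Ruiz--Sogge and Stein--Tomas inequalities. For $n\geq2$ see \cite{KRS,IS,KT} and \cite[Section 4]{FS}; the case $n=1$ is classical.

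\begin{thm}\label{thm:known}
\begin{enumerate}
\item For $\lambda>0$ we have $\|R_0(\lambda+i0)\|_{L^{q'}\to L^q}+\|\Gamma_0(\lambda)\|^2_{L^{q'}\to\cP}\leq C\lambda^{-2\gamma}$.
\item The operator $vR_0(\lambda+i0)v$ is compact, is norm continuous in $\lambda>0$, and tends to zero as $\lambda\to\infty$. The operator $U+vR_0(\lambda+i0)v$ is invertible for every $\lambda>0$.
\item The operator $H$ has no positive eigenvalues and no singular continuous spectrum. The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete.
\end{enumerate}
\end{thm}

Let $N\leq\infty$ be the number of eigenvalues of $H$, counted with multiplicity. The isometry $W_-$ is Fredholm exactly when $N<\infty$, and then its index is $-N$.

By part 1 and approximation of $v$ in $L^{2p}$, the operator $\Gamma_0(\lambda)v$ is compact and norm continuous. It vanishes at infinity, since $\pi v\Gamma_0(\lambda)^*\Gamma_0(\lambda)v=\operatorname{Im}vR_0(\lambda+i0)v$. Put
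\[
A(\lambda)=\big(U+vR_0(\lambda+i0)v\big)^{-1}v\Gamma_0(\lambda)^*,\qquad
\Psi(\lambda)=\Gamma_0(\lambda)^*-R_0(\lambda+i0)vA(\lambda).
\]
Then $V\Psi=vA$, and for $a\in\cP$ the function $\Psi(\lambda)a\in L^q\cap H^1_{loc}$ solves $Hw=\lambda w$. Stationary scattering theory \cite[Chapter 5]{Yaf} shows that $S=W_+^*W_-$ is multiplication by the unitary operators $S(\lambda)$, and gives the distribution kernel of $W_--\Id$:
\begin{equation}\label{eq:stat}
S(\lambda)=\Id-2\pi i\,\Gamma_0(\lambda)V\Psi(\lambda),\qquad
(W_--\Id)(\mu,\lambda)=-\frac{\Gamma_0(\mu)V\Psi(\lambda)}{\mu-\lambda-i0}.
\end{equation}
Thus $S(\lambda)-\Id$ is compact and norm continuous, and vanishes at infinity.

For $0<k\leq1$ let $V_k(x)=k^{-2}V(x/k)$ and $H_k=H_0+V_k$, and let $\Psi_k$ be the operator $\Psi$ for $V_k$. A dilation takes $H$ to $k^2H_k$, and the scattering matrix of $H_k$ is $S(k^2\lambda)$. For every $\rho>0$,
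\begin{equation}\label{eq:small}
\|V_k\|_{L^p(|x|>\rho)}=\rho^{n/p-2}\eps(\rho/k)\longrightarrow0\qquad\text{as }k\to0.
\end{equation}
So Caccioppoli's inequality holds away from the origin, uniformly for small $k$. In particular, if $H_kw=\lambda w$ with $\lambda\in[0,1]$, then
\begin{equation}\label{eq:cut}
H_k(\chi w)=\lambda\chi w+[H_0,\chi]w,\qquad \|[H_0,\chi]w\|\leq C\|w\|_{L^2(B_2\setminus B_1)}.
\end{equation}
We also obtain \emph{local compactness}. If $k_j\to0$ and such solutions $w_j$ are bounded in $L^2_{loc}(\R^n\setminus0)$, then a subsequence converges in $H^1_{loc}(\R^n\setminus0)$, and $V_{k_j}w_j\to0$ in $L^{q'}_{loc}(\R^n\setminus0)$.

\subsection{Functions of the dilation generator}

For $|\beta|<\frac12$ let $\Pi_\beta$ be the operator on $L^2(\R^+)$ with kernel
\[
\frac1{2\pi i}\,\frac{(\mu/\lambda)^\beta}{\mu-\lambda-i0}.
\]
Apply it to $\lambda^{-1/2+i\xi}$ and use $\mathrm{Pv}\int_0^\infty t^{z-1}(1-t)^{-1}\dd t=\pi\cot\pi z$. This gives
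\begin{equation}\label{eq:Pi}
\Pi_\beta=\tfrac12\big(1-\tanh\pi(D_+ +i\beta)\big)=\tfrac12\big(1+\tanh(\tfrac\pi2D_n-i\pi\beta)\big).
\end{equation}
In particular $\Pi_\beta$ is bounded, also on functions with values in a Hilbert space, and $\Pi_{1/4}=\vp(D_n)$.

We call a function $b$ on $\R^+$ slowly varying at $0$ or $\infty$ if $\sup_{1/4\leq t\leq4}|b(t\lambda)-b(\lambda)|\to0$ there. The following facts are standard. The variables $\ln\lambda$ and $D_+$ are canonically conjugate, so the scalar statements follow from \cite{Cor}, and the operator-valued ones by density of elementary tensors.

\begin{lemma}\label{lem:comm}
Let $f$ be a bounded Borel function on $\R$ with limits at $\pm\infty$.
\begin{enumerate}
\item If $b\in C_0(\R^+,\K(\mathcal G_1,\mathcal G_2))$ for Hilbert spaces $\mathcal G_1,\mathcal G_2$, then $f(D_+)b\sim bf(D_+)$. These operators are compact if $f(\pm\infty)=0$.
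\item If $f$ is continuous, and $b$ is scalar, bounded, continuous and slowly varying at $0$ and $\infty$, then $f(D_+)b\sim bf(D_+)$.
\end{enumerate}
\end{lemma}

For $j\in\mathbb Z$ let $E_j$ be multiplication by the indicator function of $I_j=[4^{-j-1},4^{-j})$. Inspection of the kernel shows that
\begin{equation}\label{eq:Piblocks}
\|E_i\Pi_\beta E_j\|\leq C2^{-|i-j|/2}\qquad\text{for }|\beta|\leq\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:schur}
Let $T$ be bounded, with $\|E_iTE_j\|\leq C2^{-|i-j|/4}$ for all $i$ and all large $j$. Suppose that $\|E_{j+m}TE_j\|\to0$ as $j\to\infty$ for each fixed $m$. Then $\|T\one_{(0,\lambda)}\|\to0$ as $\lambda\to0$.
\end{lemma}
\begin{proof}
We have $\|T\sum_{j\geq l}E_j\|\leq\sum_m\sup_{j\geq l}\|E_{j+m}TE_j\|$, which tends to zero as $l\to\infty$ by dominated convergence.
\end{proof}

\subsection{Zero-energy solutions and resonances}

Put $\jx_k=(k^2+|x|^2)^{1/2}$ and $\jx=\jx_1$. For $s\in\R$ let $X_s$ be the space of $f\in H^1_{loc}$ for which
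\[
\|f\|_{s,k}^2=\|\jx_k^sf\|^2+\|\jx_k^{s+1}\nabla f\|^2
\]
is finite. Let $Z_{s,k}=\{\zeta\in X_s:H_k\zeta=0\}$ and $Z_s=Z_{s,1}$. Let $Q_{s,k}$ be the orthogonal projection onto $Z_{s,k}$ for this norm.

Set $\nu_\ell=\ell+\frac n2-1$, where $\ell$ runs over the degrees of spherical harmonics (so $\ell=0,1$ if $n=1$). We call $s$ \emph{indicial} if $s+1=\pm\nu_\ell$ for some $\ell$. Indicial weights lie in $\frac12\mathbb Z$. The weight $0$ is indicial only for $n=2,4$, and $-1$ only for $n=2$.

\begin{lemma}\label{lem:weighted}
Let $s$ be non-indicial. Then $Z_s$ is finite dimensional, and does not change when $s$ varies in an interval of non-indicial weights. There are $C,R$ such that for $0<k\leq1$ and $f\in X_s$,
\begin{align}
\|f\|_{s,k}&\leq C\|\jx_k^{s+2}H_kf\|\qquad\text{if $f=0$ on $B_{kR}$},\label{eq:ext}\\
\|f-Q_{s,k}f\|_{s,k}&\leq C\|\jx_k^{s+2}H_kf\|.\label{eq:fred}
\end{align}
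\end{lemma}
\begin{proof}
By scaling we may take $k=1$. Let $\dot X_s$ be the analogue of $X_s$ on $\R^n\setminus0$, with weight $|x|$. The substitution $f(e^t\omega)=e^{-(s+n/2)t}g(t,\omega)$ identifies $\dot X_s$ with $H^1(\R\times\Sf^{n-1})$. On harmonics of degree $\ell$ it turns $|x|^2H_0$ into the Fourier multiplier $\nu_\ell^2-(i\tau-s-1)^2$, whose modulus is comparable to $1+\tau^2+\nu_\ell^2$. Hence
\[
H_0:\dot X_s\to(\dot X_{-s-2})^*
\]
is an isomorphism. For two weights in one non-indicial interval, the inverses are given in each sector by the same Green's function. They therefore agree on their common domain.

On an annulus $\mathcal A=\{\rho<|x|<2\rho\}$ the Sobolev inequality reads
\begin{equation}\label{eq:sob}
\|f\|_{L^q(\mathcal A)}\leq C\rho^{-n/(2p)}\big(\|f\|_{L^2(\mathcal A)}+\rho\|\nabla f\|_{L^2(\mathcal A)}\big).
\end{equation}
Applying H\"older's inequality and summing over dyadic annuli, we see that $V\one_{|x|>R}:\dot X_s\to(\dot X_{-s-2})^*$ has norm at most $C\sup_{\rho\geq R}\eps(\rho)$. For large $R$, a Neumann series inverts $H_0+V\one_{|x|>R}$. This proves \eqref{eq:ext}.

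These inverses again agree for two weights $s,s'$ in one non-indicial interval. If $\zeta\in Z_s$, then $H_0+V\one_{|x|>R}$ maps $(1-\chi(\cdot/R))\zeta$ to a compactly supported $L^2$ function. Hence $\zeta\in Z_{s'}$.

Finally, \eqref{eq:ext} for $(1-\chi(\cdot/R))f$ and Caccioppoli's inequality give
\[
\|f\|_{s,1}\leq C\big(\|\jx^{s+2}Hf\|+\|f\|_{B_{3R}}\big).
\]
The restriction map $X_s\to L^2(B_{3R})$ is compact. So $Z_s$ is finite dimensional, and \eqref{eq:fred} follows by the usual argument by contradiction.
\end{proof}

Write $\cZ=Z_{-1/4}$, $\cZ_k=Z_{-1/4,k}$ and $d=\dim\cZ$. Each $\zeta\in\cZ$ satisfies $\nabla\zeta\in L^2$, and $\zeta\in L^q$ by \eqref{eq:sob}. Caccioppoli's inequality on dyadic annuli gives $\cZ\cap L^2=\ker H$.

\begin{defn}
A \emph{critical resonance} is an element of $\cZ$ which is not in $L^2$, and we put $r=\dim(\cZ/\ker H)$. For $n=1,3$ we say that there is a \emph{half-bound state} if $Z_{-1}\neq\cZ$.
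\end{defn}

By Lemma \ref{lem:weighted}, $r=0$ unless $n=2$ or $n=4$. For rapidly decaying $V$, the critical resonances are the $p$-resonances of dimension two and the resonances of dimension four. The half-bound states are the resonances of dimensions one and three.

\begin{lemma}\label{lem:zero}
Let $k_j\to0$, and let $\zeta_j\in Z_{s,k_j}$ be bounded in $L^2(B_2)$.
\begin{enumerate}
\item If $s=-\frac14$, then $\zeta_j\to0$ in $H^1_{loc}(\R^n\setminus0)$, and
\begin{equation}\label{eq:conc}
\|\jx_{k_j}^{1/4}\zeta_j\|_{B_2}+\|\nabla((1-\chi)\zeta_j)\|\longrightarrow0.
\end{equation}
\item If $s=-1$ and $n=1$ or $3$, then a subsequence converges in $H^1_{loc}(\R^n\setminus0)$. The limit is locally constant if $n=1$, and a multiple of $|x|^{-1}$ if $n=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cut} and \eqref{eq:ext},
\begin{equation}\label{eq:tail}
\|(1-\chi)\zeta_j\|_{s,k_j}\leq C\|\zeta_j\|_{L^2(B_2\setminus B_1)}.
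\end{equation}
By local compactness, every subsequence has a further subsequence converging to a harmonic function $\zeta$ on $\R^n\setminus0$. We have $\zeta\in L^2(B_2)$ and $|x|^s\zeta\in L^2(|x|>2)$.

Each angular component of $\zeta$ is a combination of two integer powers $|x|^m$, or of $1$ and $\ln|x|$ when $n=2$. The two integrability conditions exclude the latter pair, and force $-\frac n2<m<-\frac n2-s$. For $s=-\frac14$ there is no such integer, so $\zeta=0$. The first term of \eqref{eq:conc} then tends to zero because the weight is small near the origin, and the second does by \eqref{eq:tail}. For $s=-1$ we get $m=0$ if $n=1$, and $m=-1$ if $n=3$.
\end{proof}

By \eqref{eq:ext}, $\|\cdot\|_{B_2}$ is a norm on $Z_{s,k}$ when $k$ is small.

\subsection{The resonance operator}

Fix any inner product on $\cZ$. Define $\theta(\mu):\cZ\to\cP$ and $G(\lambda):\cZ\to\cZ$ by
\[
\theta(\mu)\zeta=-\mu^{-1}\Gamma_0(\mu)V\zeta,\qquad G(\lambda)=\int_\lambda^\infty\theta(\mu)^*\theta(\mu)\dd\mu,\qquad G_j=G(4^{-j}).
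\]
Thus $\theta\zeta$ is the Fourier transform of $\zeta$ away from the origin, written in the spectral representation. The integral converges because $\nabla\zeta\in L^2$. Also $\theta\zeta\in L^2(\R^+,\cP)$ if and only if $\zeta\in\ker H$, since $\jx^{1/4}L^2$ contains no nonzero polynomial.

\begin{lemma}\label{lem:slow}
For large $j$ the matrix $G_j$ is invertible and $G_j\leq G_{j+1}\leq(1+\eta_j^2)G_j$, where $\eta_j\to0$.
\end{lemma}
\begin{proof}
Let $k=2^{-j}$, and let $\zeta\in\cZ_k$ with $\|\zeta\|_{B_2}=1$. By \eqref{eq:conc}, uniformly in $\zeta$,
\[
\|\chi\zeta\|\to1,\qquad\|\chi\zeta\|_{L^1}\to0,\qquad\|\nabla((1-\chi)\zeta)\|\to0 .
\]
Hence $\|E_0\zeta\|\to0$ and $\|\one_{(1,\infty)}(H_0)\zeta\|\to1$. Undoing the scaling gives the claim.
\end{proof}

Choose $\lambda_0=4^{-j_0}$ so that Lemma \ref{lem:slow} applies, with $1+\eta_j^2\leq2^{1/4}$, for all $j\geq j_0$. Define
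\begin{equation}\label{eq:Omega}
[\Omega f](\mu)=f(\mu)-\theta(\mu)\int_0^{\min(\mu,\lambda_0)}G(\lambda)^{-1}\theta(\lambda)^*f(\lambda)\dd\lambda ,
\end{equation}
with $\Omega=\Id$ if $\cZ=0$. Put $E=\one_{(0,\lambda_0)}$. Let $E'$ be the orthogonal projection onto the $d$-dimensional space $(\Id-E)\theta\cZ$.

\begin{lemma}\label{lem:Omega}
The operator $\Omega$ is bounded and unitary modulo compacts, and $\Ind\Omega=r$. The operator $\one_{[\lambda,\infty)}(\Omega-\Id)$ is compact for every $\lambda>0$. If $r=0$, then $\Omega\sim\Id$.
\end{lemma}
\begin{proof}
Since $(G^{-1})'=G^{-1}\theta^*\theta G^{-1}$, the function $G^{-1}\theta^*$ is square integrable on $(0,\lambda_0)$. The function $\theta$ is square integrable on $(\lambda,\infty)$, and on all of $\R^+$ if $r=0$. So the kernels in the last two assertions are Hilbert--Schmidt.

Let $f$ have compact support in $(0,\lambda_0)$, and let $h(\mu)$ be the integral in \eqref{eq:Omega}. Then $Gh'=\theta^*f$ on $\R^+$, so
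\[
\|f(\mu)-\theta(\mu)h(\mu)\|^2=\|f(\mu)\|^2-\frac{\mathrm d}{\mathrm d\mu}\langle h,Gh\rangle .
\]
As $\langle h,Gh\rangle$ vanishes at $0$ and $\infty$, the operator $\Omega$ is isometric on $\Ran E$. It is the identity on $\Ran(\Id-E)$. Its adjoint is
\begin{equation}\label{eq:adj}
[\Omega^*g](\lambda)=g(\lambda)-\one_{(0,\lambda_0)}(\lambda)\,\theta(\lambda)G(\lambda)^{-1}\int_\lambda^\infty\theta^*g\dd\mu .
\end{equation}

Now $\Omega$ maps $\Ran E$ into $\Ran(E+E')$. Suppose that $g\in\Ran(E+E')$ is orthogonal to the image, and put $c(\lambda)=G(\lambda)^{-1}\int_\lambda^\infty\theta^*g$. By \eqref{eq:adj}, $g=\theta c$ on $(0,\lambda_0)$. There $(Gc)'=-\theta^*\theta c=G'c$, so $c$ is constant. On $(\lambda_0,\infty)$ we have $g=\theta\zeta$ for some $\zeta\in\cZ$, and evaluating $c$ at $\lambda_0$ gives $\zeta=c$. Thus $g\in\theta\ker H$. Conversely, \eqref{eq:adj} shows that $\theta\ker H$ is orthogonal to the image.

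It follows that $E\Omega E$ is Fredholm on $\Ran E$, of index $d-\dim\ker H=r$, and is isometric modulo finite rank. Since $\Omega\sim E\Omega E+\Id-E$, the lemma follows.
\end{proof}

The same Hilbert--Schmidt bound shows that changing $\lambda_0$ changes $\Omega$ by a compact operator.

\section{The form of the wave operator}\label{sec:wave}

Let $J$ be the antipodal map on $\cP$. From now on we put $\beta=-\frac14J$ if $n=1$, $\beta=0$ if $n=2$, and $\beta=\frac14$ if $n\geq3$. By \eqref{eq:Pi}, $\Pi_\beta=\vp_n(D_n)$, where
\[
\vp_n(x)=\begin{cases}
\frac12\big(1+\tanh(\pi x)+iJ\cosh(\pi x)^{-1}\big),&n=1,\\[2pt]
\frac12\big(1+\tanh(\pi x/2)\big),&n=2,\\[2pt]
\frac12\big(1+\tanh(\pi x)-i\cosh(\pi x)^{-1}\big),&n\geq3.
\end{cases}
\]
For a bounded operator-valued function $u$ on $\R^+$ we write $W_u=\Id+\vp_n(D_n)(u-\Id)$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $V$ satisfy Assumption \ref{ass}. Then
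\[
W_-=\Omega\,\big(\Id+\vp_n(D_n)(S-\Id)\big)+K
\]
with $K$ compact. If there are no critical resonances, in particular if $n\neq2,4$, then $\Omega$ may be replaced by $\Id$.
\end{thm}

We first dispose of energies away from zero. We then find the low-energy limits of the rescaled eigenfunctions, and turn this information into estimates on the blocks $E_iW_-E_j$. The operator $\Omega^*$ removes the one contribution to these blocks which need not decay away from the diagonal.

\subsection{Energies away from zero}

\begin{lemma}\label{lem:high}
For every $\lambda_1>0$, the operator $(\Omega^*W_--W_S)\one_{[\lambda_1,\infty)}$ is compact.
\end{lemma}
\begin{proof}
Let $\eta$ be a continuous function on $\R^+$ which vanishes near $0$ and equals $1$ on $[\lambda_1,\infty)$. The function $\tilde\Gamma(\mu)=\mu^\gamma\Gamma_0(\mu)v$ is bounded. The function $\tilde A(\lambda)=\eta(\lambda)\lambda^{-\gamma}A(\lambda)$ is continuous and compact valued, and vanishes at $0$ and $\infty$. By \eqref{eq:stat} and Lemma \ref{lem:comm},
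\[
(W_--\Id)\eta=-2\pi i\,\tilde\Gamma\,\Pi_{-\gamma}\tilde A\sim-2\pi i\,\tilde\Gamma\tilde A\,\Pi_{-\gamma}=\eta(S-\Id)\Pi_{-\gamma}\sim\Pi_\beta(S-\Id)\eta .
\]
Thus $W_-\eta\sim W_S\eta\sim\eta\big(\Id+(S-\Id)\Pi_{-\gamma}\big)$. Since $(\Omega^*-\Id)\eta$ is compact by Lemma \ref{lem:Omega}, we obtain $\Omega^*W_-\eta\sim W_S\eta$.
\end{proof}

\subsection{The rescaled eigenfunctions}

The rescaled potentials $V_k$ may be large near the origin. The next lemma shows that solutions nevertheless cannot concentrate there.

\begin{lemma}\label{lem:noconc}
Let $k_j\to0$, and let $w_j$ be solutions of $H_{k_j}w_j=\lambda_jw_j$ which are bounded in $L^2(B_2)$. Suppose either that $\lambda_j\in[\frac14,1]$, or that $\lambda_j=0$ and $\langle\zeta,\chi w_j\rangle=0$ for all $\zeta\in\cZ_{k_j}$. Then
\[
\lim_{\rho\to0}\limsup_{j\to\infty}\|w_j\|_{B_\rho}=0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cut} and \eqref{eq:fred}, we can write $\chi w_j=\zeta_j+w_j'$ with $\zeta_j\in\cZ_{k_j}$ and $\|w_j'\|_{-1/4,k_j}\leq C$. In the first case, pairing \eqref{eq:cut} with $\zeta_j$ gives
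\[
\lambda_j\langle\zeta_j,\chi w_j\rangle=-\langle\zeta_j,[H_0,\chi]w_j\rangle .
\]
So in both cases $|\langle\zeta_j,\chi w_j\rangle|\leq C\|\zeta_j\|_{L^2(B_2\setminus B_1)}$. Therefore
\[
\|\zeta_j\|_{B_2}^2=\langle\zeta_j,\chi w_j\rangle-\int_{B_2}\overline{\zeta_j}\,w_j'\dd x\leq C\|\jx_{k_j}^{1/4}\zeta_j\|_{B_2}=o(1)\|\zeta_j\|_{B_2},
\]
where the last step is \eqref{eq:conc} for the normalised functions. Thus $\|\zeta_j\|_{B_2}\to0$. For $\rho\leq1$ we conclude that $\|w_j\|_{B_\rho}\leq o(1)+C(\rho+k_j)^{1/4}$.
\end{proof}

If $H_kw=\lambda w$, we have the identity
\begin{equation}\label{eq:split}
V_kw=(\lambda-H_0)(\chi w)+y,\qquad y=[H_0,\chi]w+(1-\chi)V_kw .
\end{equation}

\begin{prop}\label{prop:limit}
Let $k_j\to0$, let $\lambda_j\to\lambda$ in $[\frac14,1]$, and let $a_j\in\cP$ with $\|a_j\|\leq1$. Put $w_j=\Psi_{k_j}(\lambda_j)a_j$. Then $\|w_j\|_{B_2}+\|(1-\chi)w_j\|_{L^q}$ is bounded. Along a subsequence,
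\[
a_j\rightharpoonup a,\qquad w_j\to w\ \text{ in }L^2_{loc}(\R^n)\cap H^1_{loc}(\R^n\setminus0),\qquad\chi V_{k_j}w_j\to\Phi\ \text{ in }H^{-2},
\]
where $\Phi$ is supported at the origin. Moreover
\begin{equation}\label{eq:limit}
w=\Gamma_0(\lambda)^*a-R_0(\lambda+i0)\Phi,\qquad \big(S(k_j^2\lambda_j)-\Id\big)a_j\to-2\pi i\,\Gamma_0(\lambda)\Phi\ \text{ in norm}.
\end{equation}
\end{prop}

An element $\Phi$ of $H^{-2}$ supported at the origin is zero if $n\geq4$. It is a multiple of $\delta$ if $n=2,3$, and a combination of $\delta$ and $\delta'$ if $n=1$. In all cases
\begin{equation}\label{eq:hom}
\Gamma_0(\mu)\Phi=(\mu/\lambda)^\beta\,\Gamma_0(\lambda)\Phi,\qquad\text{and}\quad\Gamma_0(\lambda)\Phi=0\ \text{ only if }\ \Phi=0 .
\end{equation}
This is the reason for our choice of $\beta$.

\begin{proof}
Suppose first that $\|w_j\|_{B_2}$ is bounded. Inserting \eqref{eq:split} into
\begin{equation}\label{eq:LS}
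w_j=\Gamma_0(\lambda_j)^*a_j-R_0(\lambda_j+i0)V_{k_j}w_j
\end{equation}
gives $(1-\chi)w_j=\Gamma_0(\lambda_j)^*a_j-R_0(\lambda_j+i0)y_j$. By Theorem \ref{thm:known} and \eqref{eq:cut},
\[
\|(1-\chi)w_j\|_{L^q}\leq C+C\eps(1/k_j)\|(1-\chi)w_j\|_{L^q}.
\]
Since $w_j\in L^q$, the left side is bounded. Hence $(1-\chi)V_{k_j}w_j\to0$ in $L^{q'}$.

By local compactness and Lemma \ref{lem:noconc}, a subsequence of $w_j$ converges as stated. Then
\[
\chi V_{k_j}w_j=(\lambda_j-H_0)(\chi w_j)+[H_0,\chi]w_j
\]
converges in $H^{-2}$, and the limit vanishes away from the origin. These distributions are all supported in $\overline{B_2}$. We may therefore pass to the limit in \eqref{eq:LS} and in the first formula of \eqref{eq:stat}, which gives \eqref{eq:limit}.

Now suppose that $\|w_j\|_{B_2}\to\infty$ along a subsequence, and apply the first part to $a_j/\|w_j\|_{B_2}$. The limit satisfies $\|w\|_{B_2}=1$ and $a=0$. Since $S$ is unitary, \eqref{eq:limit} gives $\Gamma_0(\lambda)\Phi=0$. Hence $\Phi=0$ and $w=0$, a contradiction.
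\end{proof}

\subsection{Dyadic estimates}

\begin{prop}\label{prop:blocks}
For each fixed $m$ we have $\|E_{j+m}(W_--W_S)E_j\|\to0$ as $j\to\infty$. There is also a constant $C$ with the following property. If $j$ is large and $f=E_jf$ has norm at most one, then there is $\zeta\in\cZ$ such that
\begin{align}
\|E_iW_-f\|&\leq C2^{-|i-j|/4}\qquad\text{for }i\geq j-1,\label{eq:down}\\
\|E_i(W_-f-\theta\zeta)\|&\leq C2^{-|i-j|/4}\qquad\text{for }i\leq j-2.\label{eq:up}
\end{align}
\end{prop}
\begin{proof}
We rescale by $k=2^{-j}$. This replaces $V$, $\cZ$, $E_j$ and $E_i$ by $V_k$, $\cZ_k$, $E_0$ and $E_m$, where $m=i-j$. By Proposition \ref{prop:limit}, for small $k$ and $\lambda\in I_0$ we have
\begin{equation}\label{eq:apriori}
\|\Psi_k(\lambda)a\|_{B_2}+\|(1-\chi)\Psi_k(\lambda)a\|_{L^q}\leq C\|a\|.
\end{equation}

\emph{Near the diagonal.} The kernel of $W_--W_S$ is
\[
-\frac{\big(\Gamma_0(\mu)-(\mu/\lambda)^\beta\Gamma_0(\lambda)\big)V_k\Psi_k(\lambda)}{\mu-\lambda-i0}.
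\]
Split $V_k$ as $(1-\chi)V_k+\chi V_k$. Put $v'=\one_{|x|>1}|V_k|^{1/2}$ and $A'=\operatorname{sign}(V_k)v'(1-\chi)\Psi_k$. The first part contributes
\[
-2\pi i\,E_m\big(\Gamma_0v'\,\Pi_0A'-\Pi_\beta\,\Gamma_0v'A'\big)E_0 .
\]
By Theorem \ref{thm:known} and \eqref{eq:apriori}, its norm is at most $C_m\|v'\|_{L^{2p}}^2=C_m\eps(1/k)$.

For the second part, the numerator is smooth in $\mu$ and vanishes at $\mu=\lambda$. By Proposition \ref{prop:limit} and \eqref{eq:hom}, its $\mu$-derivative tends to zero in operator norm. The convergence is uniform for $\lambda\in I_0$ and $\mu$ in compact subsets of $\R^+$, since otherwise a sequence $(k_j,\lambda_j,a_j)$ would contradict that proposition. So this part of the kernel tends to zero uniformly on $I_m\times I_0$. This proves the first assertion.

\emph{Away from the diagonal.} For $|m|\leq1$, \eqref{eq:down} follows from $\|W_-\|=1$. Let $|m|\geq2$. Put $w_\lambda=\Psi_k(\lambda)f(\lambda)$, and let $y_\lambda$ be as in \eqref{eq:split}. For $\mu\in I_m$, \eqref{eq:stat} and \eqref{eq:split} give
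\begin{equation}\label{eq:off}
[W_-f](\mu)=\Gamma_0(\mu)u-\int_{I_0}\frac{\Gamma_0(\mu)y_\lambda}{\mu-\lambda}\dd\lambda,\qquad u=\int_{I_0}\chi w_\lambda\dd\lambda .
\end{equation}
By \eqref{eq:apriori} and \eqref{eq:cut}, we have $\|u\|_{L^{q'}}\leq C$ and $\|y_\lambda\|_{L^{q'}}\leq C\|f(\lambda)\|$. For $m\geq2$ the right side of \eqref{eq:off} is therefore $O(\mu^{-\gamma})$. Its norm in $L^2(I_m)$ is $O(2^{-m/2})$, which proves \eqref{eq:down}.

Let $m\leq-2$. The integral involving $y_\lambda$ is $O(\mu^{-1})$, so its norm in $L^2(I_m)$ is $O(2^{-|m|})$. By \eqref{eq:cut}, $H_ku$ is supported in $B_2$ and bounded in $L^2$. Hence \eqref{eq:fred} gives $u=\zeta+u'$ with $\zeta\in\cZ_k$ and $\|u'\|_{-1/4,k}\leq C$. To prove \eqref{eq:up}, it remains to show that
\[
\|\one_{(M^2,\infty)}(H_0)u'\|\leq CM^{-1/4}\qquad\text{for }M\geq1 .
\]
If $k\geq1/M$, this follows from $\|\nabla u'\|\leq Ck^{-3/4}\leq CM^{3/4}$. If $k<1/M$, it follows from
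\[
\|\chi(M\cdot)u'\|\leq CM^{-1/4},\qquad\big\|\nabla\big((1-\chi(M\cdot))u'\big)\big\|\leq CM^{3/4}.\qedhere
\]
\end{proof}

The range of $W_-$ is orthogonal to $\ker H$. In a generalised sense it is orthogonal to the critical resonances as well.

\begin{lemma}\label{lem:orth}
Let $j$ be large, let $f=E_jf$ have norm at most one, and put $g=W_-f$. Then $\theta^*g$ is integrable on $\R^+$ and its integral is zero. Moreover, for $i\geq j-1$ and $\lambda\in I_i$,
\begin{equation}\label{eq:lowtail}
\Big|G(\lambda)^{-1/2}\int_0^\lambda\theta^*g\dd\mu\Big|\leq C2^{-|i-j|/4}.
\end{equation}
\end{lemma}
\begin{proof}
For $l\geq i\geq j_0$ we have $G_{l+1}\leq2^{(l+1-i)/4}G_i$, so $\|E_l\theta G_i^{-1/2}\|\leq2^{(l+1-i)/8}$. Also $G(\lambda)\geq G_i$ on $I_i$. Combining these bounds with \eqref{eq:down} and summing over $l\geq i$ proves \eqref{eq:lowtail} and integrability near zero. Integrability near infinity follows from the Cauchy--Schwarz inequality.

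By the intertwining property, $g=Hg_1$ with $g_1=W_-H_0^{-1}f\in H^1$. For $\zeta\in\cZ$ put $\zeta^t=\zeta-e^{-tH_0}\zeta\in H^1$. As $t\to\infty$ we have $\nabla\zeta^t\to\nabla\zeta$ in $L^2$ and $\zeta^t\to\zeta$ in $L^q$. (If $q=\infty$, then $n=1$ and $\zeta\in L^2$, so this still holds.) Therefore
\[
\int_0^\infty(1-e^{-t\mu})\langle\theta\zeta,g\rangle\dd\mu=\langle\nabla\zeta^t,\nabla g_1\rangle+\langle\zeta^t,Vg_1\rangle\longrightarrow\langle\nabla\zeta,\nabla g_1\rangle+\langle\zeta,Vg_1\rangle .
\]
The limit is zero because $H\zeta=0$. Dominated convergence completes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Omega} it suffices to show that $T=\Omega^*W_--W_S$ is compact. The operator $E'T$ has finite rank. By Lemma \ref{lem:high}, it is therefore enough to show that $(\Id-E-E')T\one_{(0,\lambda)}$ and $ET\one_{(0,\lambda)}$ tend to zero in norm as $\lambda\to0$.

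We have $(\Id-E)\Omega^*=\Id-E$, and $\Id-E-E'$ annihilates $(\Id-E)\theta\cZ$. So \eqref{eq:up} and \eqref{eq:Piblocks} give
\[
\|(\Id-E-E')TE_j\|\leq C2^{-j/4}
\]
for large $j$. This is summable, which settles the first operator.

For $ET$ we check the hypotheses of Lemma \ref{lem:schur}. Let $i\geq j_0$. Lemma \ref{lem:slow} gives
\begin{equation}\label{eq:eta}
\int_{I_i}\|\theta(\lambda)G(\lambda)^{-1/2}\|^2\dd\lambda\leq\operatorname{tr}\big(G_i^{-1}(G_{i+1}-G_i)\big)\leq d\,\eta_i^2 .
\end{equation}
The map $c\mapsto\one_{(\lambda,\infty)}\theta G(\lambda)^{-1/2}c$ is an isometry, so for every $g$,
\begin{equation}\label{eq:CS}
\Big|G(\lambda)^{-1/2}\int_\lambda^\infty\theta^*g\dd\mu\Big|\leq\|g\|_{L^2(\lambda,\infty)}.
\end{equation}
By \eqref{eq:adj} it follows that $\|E_i(\Omega^*-\Id)\|\leq\sqrt d\,\eta_i\to0$. Together with Proposition \ref{prop:blocks}, this shows that $\|E_{j+m}TE_j\|\to0$ for each $m$.

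In view of \eqref{eq:Piblocks}, it remains to prove that
\[
\|E_i\Omega^*g\|\leq C2^{-|i-j|/4}
\]
when $j$ is large, $g=W_-f$, and $f=E_jf$ has norm at most one.

Suppose that $j_0\leq i\leq j-2$. The right side of \eqref{eq:adj} vanishes on $(0,\lambda_0)$ when $g$ is replaced by $\theta\zeta$. So we may replace $g$ by $g-\theta\zeta$, with $\zeta$ as in Proposition \ref{prop:blocks}. The bound then follows from \eqref{eq:up}, \eqref{eq:eta} and \eqref{eq:CS}.

Suppose that $i\geq j-1$. By Lemma \ref{lem:orth} we may replace $\int_\lambda^\infty$ by $-\int_0^\lambda$ in \eqref{eq:adj}. The bound then follows from \eqref{eq:down}, \eqref{eq:lowtail} and \eqref{eq:eta}.
\end{proof}

\subsection{Optimality of the decay}

\begin{prop}\label{prop:sharp}
Let $n\geq2$ and $V=c|x|^{-2}\one_{|x|>1}$ with $c\in\R\setminus0$. Let $\phi:\R\to\C$ be continuous, with limit $0$ at $-\infty$ and $1$ at $+\infty$. Then $\Id+\phi(D_n)(S-\Id)$ is not an isometry modulo compacts. In particular it differs from $W_-$ modulo compacts, even after multiplication by an operator which is unitary modulo compacts.
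\end{prop}
\begin{proof}
Take $\ell$ large, and put $\nu=\nu_\ell$ and $\tilde\nu=(\nu^2+c)^{1/2}$. Up to the factor $|x|^{1-n/2}$, the regular radial solution at energy $k^2$ is the Bessel function $J_\nu(k|x|)$ for $|x|<1$. For $|x|>1$ it is a multiple of $J_{\tilde\nu}(k|x|)+\tau Y_{\tilde\nu}(k|x|)$. Matching logarithmic derivatives at $|x|=1$ gives $\tau=O(k^{2\tilde\nu})$. So on harmonics of degree $\ell$,
\[
S(\lambda)\to s_\ell=e^{i\pi(\nu-\tilde\nu)}\qquad\text{as }\lambda\to0 .
\]
For large $\ell$ we have $s_\ell\neq1$, and $s_\ell\to1$. Thus the $s_\ell$ take infinitely many values.

Suppose that the operator is an isometry modulo compacts. Apply it to dilates of a vector in the $\ell$-th sector, with energy tending to zero. These dilates tend weakly to zero, so $\Id+\phi(D_n)(s_\ell-1)$ is an isometry on that sector. Hence $|1+\phi(x)(s_\ell-1)|=1$ for all $x$. This places $\phi(x)$ on the circle through $0$ and $1$ with centre $(1-s_\ell)^{-1}$. Two distinct such circles meet only at $0$ and $1$, which contradicts the continuity of $\phi$.
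\end{proof}

\section{Levinson's theorem as an index pairing}\label{sec:lev}

\subsection{The scattering matrix at zero energy}

Let $P_c$ be the projection of $\cP$ onto the constant functions. We write $S(0)$ for the norm limit of $S(\lambda)$ as $\lambda\to0$, when it exists.

\begin{prop}\label{prop:S0}
\begin{enumerate}
\item If $n\geq4$, then $S(0)=\Id$.
\item If $n=3$, then $S(0)=\Id-2P_c$ if there is a half-bound state, and $S(0)=\Id$ otherwise.
\item If $n=2$ and $N<\infty$, then $S(0)=\Id$.
\item If $n=1$ and there is no half-bound state, then $S(0)=\Id-2P_c$. If there is one, then $S(\lambda)-\Sigma(\lambda)\to0$ as $\lambda\to0$ for a continuous function $\Sigma:\R^+\to SO(2)$ which is slowly varying at $0$ and equals $\Id$ for large $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to identify the limit in \eqref{eq:limit} for arbitrary sequences as in Proposition \ref{prop:limit} with $\lambda_j=1$. We pass to subsequences freely. For $n\geq4$ we have $\Phi=0$, which proves part 1.

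\emph{Boundary conditions for $n=1,3$.} By \eqref{eq:fred} there are $\tilde\zeta_j\in Z_{-1,k_j}$ with $\|\chi w_j-\tilde\zeta_j\|_{-1,k_j}\leq C$. They are bounded in $L^2(B_2)$, so by Lemma \ref{lem:zero} they have a limit $\tilde\zeta$ away from the origin. Fatou's lemma gives
\begin{equation}\label{eq:bc1}
|x|^{-1}(w-\tilde\zeta)\in L^2(B_1).
\end{equation}
If there is no half-bound state, then $\tilde\zeta=0$ by Lemma \ref{lem:zero}.

If there is one, a dimension count gives $\zeta_j\in Z_{-1,k_j}$ with $\|\zeta_j\|_{B_2}=1$ and $\chi\zeta_j$ orthogonal to $\cZ_{k_j}$. By Lemmas \ref{lem:zero} and \ref{lem:noconc}, these converge in $L^2_{loc}(\R^n)$ to a nonzero function $\zeta$. Pairing \eqref{eq:cut} with $\zeta_j$ and passing to the limit gives
\begin{equation}\label{eq:bc2}
\int_{\R^n\setminus0}\overline\zeta\,\Delta(\chi w)\dd x=0 .
\end{equation}

\emph{Dimension three.} Write $\Phi=c\delta$ and $e=\Gamma_0(1)\delta$. Then $e$ is constant and $\|e\|^2=(4\pi^2)^{-1}$. By \eqref{eq:limit}, the spherical mean of $w$ over $|x|=\rho$ is $h(\rho)/\rho$, where
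\[
h(\rho)=\langle e,a\rangle\sin\rho-\frac{c}{4\pi}e^{i\rho}.
\]
If there is no half-bound state, \eqref{eq:bc1} forces $c=0$. Otherwise $\zeta$ is a nonzero multiple of $|x|^{-1}$, and \eqref{eq:bc2} says that $h'(0)=0$. Thus $c=-4\pi i\langle e,a\rangle$, and
\[
-2\pi i\,\Gamma_0(1)\Phi=-8\pi^2\langle e,a\rangle e=-2P_ca .
\]
Since $P_ca_j\to P_ca$, this proves part 2.

\emph{Dimension one.} Put $a'=a-2\pi i\Gamma_0(1)\Phi=\lim S(k_j^2)a_j$. By \eqref{eq:limit}, up to a constant factor, $w$ equals $a'_+e^{ix}+a_-e^{-ix}$ for $x>0$ and $a_+e^{ix}+a'_-e^{-ix}$ for $x<0$. So
\[
\big(w(0+),w(0-)\big)=a'+Ja,\qquad\big(w'(0+),-w'(0-)\big)=i(a'-Ja).
\]
If there is no half-bound state, \eqref{eq:bc1} gives $a'=-Ja=(\Id-2P_c)a$.

Suppose that there is one. The Wronskian of two elements of $Z_{-1}$ is a constant in $\jx L^1$, hence zero. So $Z_{-1}$ is spanned by one real function $\zeta^0$, and both $\zeta_j$ and $\tilde\zeta_j$ are multiples of $\zeta^0(\cdot/k_j)$. Let $P_k$ be the orthogonal projection onto the span of $(\zeta^0(1/k),\zeta^0(-1/k))$. Let $P$ be the one onto the span of $(\zeta(1),\zeta(-1))$.

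The $\zeta_j$ converge locally uniformly on $\R\setminus0$ to the nonzero, locally constant function $\zeta$. Hence $P_{tk_j}\to P$ uniformly for $t\in[\frac14,4]$. The sequence $k_j$ was arbitrary, so for small $k$ the projection $P_k$ has rank one, and it is continuous and slowly varying.

Now \eqref{eq:bc1} gives $(\Id-P)(a'+Ja)=0$, and \eqref{eq:bc2} gives $P(a'-Ja)=0$. Thus $a'=(2P-\Id)Ja$. For small $k$ put $\Sigma(k^2)=(2P_k-\Id)J$, which is a product of two real reflections. Extending $\Sigma$ continuously in $SO(2)$, equal to $\Id$ for large $\lambda$, proves part 4.

\emph{Dimension two.} Suppose that $\Phi=c\delta$ with $c\neq0$. Replace $w_j$ by the solution $\operatorname{Re}(2\pi w_j/c)$. Then $w$ is real and $w-\ln|x|\in H^2_{loc}$.

Let $e(x)=-K_0(\kappa|x|)$, with $K_0$ the modified Bessel function, so that $-\Delta e=-\kappa^2e$ away from the origin. We can choose $\kappa>0$ so that $e-\chi w$, which lies in $H^2(\R^2)$, vanishes at the origin. An element of $H^{-2}(\R^2)$ supported at $0$ is a multiple of $\delta$. By duality, we can therefore approximate $e-\chi w$ in $H^2$ by a real $g\in C_c^\infty(\R^2\setminus0)$. Put
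\[
u_j=\chi w_j+g,\qquad z_j=\chi w_j+[H_0,\chi]w_j+H_0g .
\]
These converge in $L^2$ to limits $u$ and $z$ which are close to $e$ and $-\kappa^2e$. So we may fix $g$ with $\langle u,z\rangle<0$. Now $H_{k_j}u_j=z_j+V_{k_j}g$, and $V_{k_j}g\to0$ in $H^{-1}$ with support in a fixed compact subset of $\R^2\setminus0$. Hence
\[
\langle u_j,H_{k_j}u_j\rangle\to\langle u,z\rangle<0 .
\]

On the other hand, an eigenvalue $-\mu<0$ of $H$ gives a normalised eigenfunction $\psi_j$ of $H_{k_j}$, with eigenvalue $-\mu k_j^{-2}$ and $\|\psi_j\|_{H^1}=O(k_j^{-1})$. Therefore
\[
|\langle\psi_j,u_j\rangle|=\mu^{-1}k_j^2\,|\langle\psi_j,z_j+V_{k_j}g\rangle|=o(k_j).
\]
So this eigenfunction contributes $o(1)$ to $\langle u_j,H_{k_j}u_j\rangle$. If $N<\infty$, it follows that $\liminf\langle u_j,H_{k_j}u_j\rangle\geq0$, a contradiction. This proves part 3.
\end{proof}

\subsection{The pairing}

Let $P_\pm$ be the positive and negative spectral projections of $D_+$. A unitary $u\in\Id+C_0(\R^+,\K(\cP))$ defines a class in $K_1(C_0(\R^+)\otimes\K)$. Its pairing with the $K$-homology class of $D_+$ is \cite[Section 4]{AR}
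\[
\langle[u],[D_+]\rangle=\Ind(P_+uP_++P_-)=-\Ind(P_-uP_-+P_+).
\]

When $S(0)\neq\Id$ we close up the path $S$ with a correcting factor; compare \cite{KR08,KR12,Ale}. If $n=1$ and there is a half-bound state, we take $\Sigma$ from Proposition \ref{prop:S0}. In the other cases we put $\Sigma=\Id-P_c+\sigma P_c$, where
\[
\sigma(\lambda)=\begin{cases}
(\sqrt\lambda+i)/(\sqrt\lambda-i)&\text{if $n=3$ and there is a half-bound state},\\
(\sqrt\lambda-i)/(\sqrt\lambda+i)&\text{if $n=1$ and there is no half-bound state},\\
1&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:Sigma}
The operator $W_\Sigma$ is Fredholm of index zero.
\end{lemma}
\begin{proof}
Suppose first that $\Sigma=\Id-P_c+\sigma P_c$ with $\sigma\neq1$. Only the restriction of $W_\Sigma$ to $L^2(\R^+)\otimes\Ran P_c$ matters. By Lemma \ref{lem:comm}, continuous functions of $D_n$ and of $\lambda$ with limits at both ends generate a commutative algebra modulo compacts. Its characters are evaluations at points of the boundary of $[-\infty,\infty]\times[0,\infty]$.

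On that boundary $1+\vp_n(x)(\sigma(\lambda)-1)$ takes the values $1$, $\sigma(\lambda)$ and $1-2\vp_n(x)$. All of these lie on the closed upper half of the unit circle if $n=3$, and on the closed lower half if $n=1$. So $0$ lies in the unbounded component of the complement of the essential spectrum, and the index is zero.

Now let $\Sigma$ be $SO(2)$-valued. In the basis of even and odd vectors,
\[
\Sigma=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad 2\vp_1-1=\begin{pmatrix}e^{i\vartheta}&0\\0&e^{-i\vartheta}\end{pmatrix},
\]
where $\vartheta:[-\infty,\infty]\to[0,\pi]$ is continuous. For $t\in[0,1]$ put $z=e^{-it\vartheta(D_1)}$ and
\[
W^t=\frac12\begin{pmatrix}1+a+z^*(a-1)&(1+z^*)b\\-(1+z)b&1+a+z(a-1)\end{pmatrix}.
\]
By Lemma \ref{lem:comm}, $z$ commutes with $a$ and $b$ modulo compacts. For real numbers with $a^2+b^2=1$ and a complex number with $|z|=1$, this matrix lies in $SU(2)$. Hence $W^t$ is a norm continuous path of Fredholm operators from the unitary $W^0=\Sigma$ to $W^1=W_\Sigma$.
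\end{proof}

\begin{thm}\label{thm:lev}
Let $n\geq1$ and let $V$ satisfy Assumption \ref{ass}. If $n\neq2$, then $N<\infty$. If $n=2$, then $N<\infty$ if and only if $S(0)=\Id$. Whenever $N<\infty$, the unitary $\Sigma^*S$ belongs to $\Id+C_0(\R^+,\K(\cP))$ and
\[
\langle[\Sigma^*S],[D_+]\rangle=N+r .
\]
\end{thm}
\begin{proof}
Put $u=\Sigma^*S$, and suppose that $u(0)=\Id$. By Proposition \ref{prop:S0} this holds if $n\neq2$, and also if $n=2$ and $N<\infty$. Then $u-\Id\in C_0(\R^+,\K(\cP))$.

By Lemma \ref{lem:comm}, $\vp_n(D_n)b\sim P_-b\sim bP_-$ for every $b\in C_0(\R^+,\K(\cP))$. It follows that $W_u\sim P_-uP_-+P_+$, and that
\[
W_\Sigma W_u\sim W_\Sigma+P_-(u-\Id)+P_-(\Sigma-\Id)(u-\Id)=W_\Sigma+P_-(S-\Sigma)\sim W_S .
\]
Theorem \ref{thm:main} now gives $W_-\sim\Omega W_\Sigma W_u$. Each factor is Fredholm, so $N<\infty$. In particular, $S(0)=\Id$ implies $N<\infty$ when $n=2$. Taking indices and using Lemmas \ref{lem:Omega} and \ref{lem:Sigma}, we obtain
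\[
-N=r+0-\langle[u],[D_+]\rangle.\qedhere
\]
\end{proof}

When $\sigma\neq1$ it traces half of the unit circle. This is the familiar half-integer correction to Levinson's theorem in dimensions one and three.

\begin{cor}\label{cor:old}
Let $V$ satisfy Assumption \ref{ass}, and suppose that $n\geq3$, or that $n=2$ and $N<\infty$. Then \eqref{eq:old} holds if and only if there are no critical resonances. In that case $\langle[S],[D_+]\rangle=N$, unless $n=3$ and there is a half-bound state.
\end{cor}
\begin{proof}
We have $W_S\sim\Id+\vp(D_n)(S-\Id)$. For $n\geq3$ this is an equality, and for $n=2$ it follows from $S(0)=\Id$ and Lemma \ref{lem:comm}. If $r=0$, then \eqref{eq:old} follows from Theorem \ref{thm:main}. If $r>0$, then $\Ind W_-=\Ind W_S+r$ rules it out. The last statement is Theorem \ref{thm:lev}.
\end{proof}

\begin{rmk}
In dimension two, the logarithmic Hardy inequality shows that $N<\infty$ when $V$ is bounded and $o(|x|^{-2}\ln^{-2}|x|)$. So Corollary \ref{cor:old} covers $|V(x)|\leq C(1+|x|)^{-\rho}$ for every $\rho>2$ and $n\geq2$. In contrast, a two-dimensional potential with tail $-c|x|^{-2}\ln^{-2}|x|$ and $c>\frac14$ has infinitely many bound states. Theorem \ref{thm:main} still applies to it, while Theorem \ref{thm:lev} shows that $S(\lambda)$ does not tend to $\Id$ at zero energy.
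\end{rmk}

\end{document}
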